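\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\Law}{\mathcal L}

\begin{document}

\title{Total variation limits of predictive measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha_n=P(X_{n+1}\in\cdot\mid X_1,\ldots,X_n)$ be the predictive measures of an arbitrary sequence of random variables in a Polish space, and let $d_n=\sup_{k>n}\|P(X_k\in\cdot\mid X_1,\ldots,X_n)-\alpha_n\|$. Up to a null set, $\alpha_n$ converges in total variation if and only if $d_n\to0$ and the weak limit $\alpha$, which then exists, is absolutely continuous with respect to $\sum_n2^{-n}\alpha_n$. Whenever $d_n\to0$, the distance $\|\alpha_n-\alpha\|$ tends to the mass of the singular part of $\alpha$. This part is identified by a Hellinger series which depends on the finite dimensional distributions only. Thus, both the dominating measure and the dependence assumption are removed from a theorem of Berti, Pratelli and Rigo [\textit{Ann. Probab.} \textbf{41} (2013) 2090--2102]. As an application, for every dimension and every nonzero correlation, the Gaussian copula recursion has an absolutely continuous limit if its weights are square summable, and a singular limit otherwise.
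\end{abstract}

\maketitle

\section{Two problems on predictive measures}\label{intro}

The data of this paper are a Polish space $S$, with Borel $\sigma$-field $\B$, and random variables $X_n:(\Omega,\mathcal A,P)\to S$, $n\ge1$. Write $X=(X_1,X_2,\ldots)$, $\G_0=\{\emptyset,\Omega\}$, $\G_n=\sigma(X_1,\ldots,X_n)$ and $\G_\infty=\sigma(X)$. The \emph{predictive measures} of $X$ are the random probability measures (r.p.m.'s)
\[
\alpha_n=P(X_{n+1}\in\cdot\mid\G_n),\qquad n\ge0.
\]
The letter $\lambda$ stands for a nonrandom, nonzero, $\sigma$-finite measure on $\B$. The total variation distance and the squared Hellinger distance are
\[
\|\mu-\nu\|=\sup_{B\in\B}|\mu(B)-\nu(B)|,\qquad H^2(\mu,\nu)=1-\int\sqrt{d\mu\,d\nu}.
\]
Define also
\[
d_n=\sup_{k>n}\,\bigl\|P(X_k\in\cdot\mid\G_n)-\alpha_n\bigr\|.
\]

If $d_n=0$ a.s.\ for all $n$, then $X$ is called \emph{conditionally identically distributed} (c.i.d.). Exchangeable sequences have this property. For c.i.d.\ $X$, there is a $\G_\infty$-measurable r.p.m.\ $\alpha$ such that $\alpha_n\to\alpha$ weakly a.s.\ and $\alpha_n(B)=E\{\alpha(B)\mid\G_n\}$ a.s.; see \cite{BPR04}. Berti, Pratelli and Rigo \cite[Theorem 1]{BPR13} proved that, in this case,
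\begin{equation}\label{bpr}
\alpha\ll\lambda\text{ a.s.}\quad\Longleftrightarrow\quad
\|\alpha_n-\alpha\|\to0\text{ a.s.\ and }\Law(X_1,\ldots,X_n)\ll\lambda^n\text{ for all }n.
\end{equation}

This equivalence ties two properties of $\alpha$ together, but decides neither. It is also silent if the $\alpha_n$ are not dominated or $X$ is not c.i.d. Our \emph{first problem} is to find exactly when $\alpha_n$ converges in total variation, with no assumption on $X$, and what happens to $\|\alpha_n-\alpha\|$ otherwise. Our \emph{second problem} is to read total variation convergence, and the condition $\alpha\ll\lambda$, off the finite dimensional distributions.

\section{Motivations and earlier work}\label{mot}

In predictive Bayesian inference, one specifies the $\alpha_n$ and lets their limit $\alpha$ play the role of the unknown distribution; see \cite{FHW}. One then needs to know in what sense the limit exists and whether it has a density. Many rules in use are undominated or not c.i.d. For general $X$, convergence on each bounded Borel function is studied in \cite{LPR}, while total variation convergence is singled out in \cite{DLPR} as a condition deserving investigation.

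The general results on total variation that we know of all involve a fixed $\lambda$. Besides \eqref{bpr}, Theorem 2 of \cite{BPR13} covers the case where the continuous part of $\alpha$ is dominated by $\lambda$. Theorem 4 of \cite{BPR13} characterizes $\alpha\ll\lambda$, for dominated c.i.d.\ sequences, by local uniform integrability of the predictive densities. Battiston and Cappello \cite{BC} extend \eqref{bpr} to sequences for which
\begin{equation}\label{eps}
\varepsilon_n=\bigl\|P(X_{n+2}\in\cdot\mid\G_n)-\alpha_n\bigr\|
\end{equation}
is bounded by summable constants. Their criterion concerns the convergence of $\alpha_n$ to $\alpha$ on $\lambda$-null sets.

It turns out that $\lambda$ should be replaced by the random measure
\[
\alpha^*=\sum_{n\ge0}2^{-n-1}\alpha_n.
\]
By Theorem \ref{main}, for every sequence $X$ and up to a null set,
\begin{equation}\label{event}
\{\alpha_n\text{ converges in total variation}\}=\{d_n\to0\}\cap\{\alpha\ll\alpha^*\}.
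\end{equation}
Moreover, on $\{d_n\to0\}$, the distance $\|\alpha_n-\alpha\|$ converges to the mass of the $\alpha^*$-singular part of $\alpha$. Theorems \ref{series} and \ref{cid} compute this part from a series of nonnegative terms, and so solve the second problem. The answer is simplest for exchangeable $X$. Let $\alpha_n'=P(X_{n+1}\in\cdot\mid X_2,\ldots,X_n)$ be the prediction made without the first observation, with $\alpha_1'=\alpha_0$. Then
\begin{equation}\label{loo}
\lim_n\|\alpha_n-\alpha\|=P\Bigl(\sum_{n\ge1}H^2(\alpha_n,\alpha_n')=\infty\Bigm|\alpha\Bigr)\qquad\text{a.s.}
\end{equation}
One might hope to use the series $\sum_nH^2(\alpha_n,\alpha_{n+1})$ instead. Its convergence is sufficient for $\|\alpha_n-\alpha\|\to0$, but Example \ref{poly} shows that it is not necessary.

A test case is the copula recursion of Hahn, Martin and Walker \cite{HMW}. For the univariate Gaussian copula, with weights of order $1/n$, absolute continuity of $\alpha$ is proved in \cite[Theorem 5]{FHW} when the correlation satisfies $\rho<1/\sqrt3$. Garelli, Leisen, Pratelli and Rigo \cite{GLPR} treat summable weights, and bounded copula densities with square summable weights. In Section 3.2 of the arXiv version, they record the Gaussian case with larger $\rho$ as unknown. Theorem \ref{copula} settles it, for all weights and in all dimensions.

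Our tools are classical. We adjoin to $X$ a point sampled from $\alpha$, as is done for multiplicative cascades \cite{KP} and branching processes \cite{LPP}. On the enlarged space, we use the argument by which Kabanov, Liptser and Shiryaev \cite{KLS} extended Kakutani's theorem \cite{K}. It is given in full, since local absolute continuity is not available here. The condition $d_n\to0$ is a total variation form of Mucci's martingales in the limit \cite{M}.

\section{Singular parts and Hellinger series}

For $C\subset\Omega\times S$, let $C_\omega=\{x:(\omega,x)\in C\}$. If $\mu$ is a r.p.m., $\mu(C)$ denotes the random variable $\omega\mapsto\mu(\omega)(C_\omega)$ and $1_C\mu$ the restriction of $\mu(\omega)$ to $C_\omega$. Further, $E(\mu\mid\G_n)$ is a $\G_n$-measurable r.p.m.\ whose value at each $B\in\B$ is a version of $E\{\mu(B)\mid\G_n\}$.

\subsection{Preliminaries}

For probability measures $\mu$ and $\nu$, we write $d\mu/d\nu$ for the density of the $\nu$-absolutely continuous part of $\mu$. The notation does not presuppose $\mu\ll\nu$. With this convention,
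\begin{equation}\label{dist}
\|\mu-\nu\|=\int\Bigl(1-\frac{d\mu}{d\nu}\Bigr)^+d\nu,\qquad
H^2(\mu,\nu)=1-\int\sqrt{\frac{d\mu}{d\nu}}\,d\nu.
\end{equation}
We need four standard facts.

\begin{itemize}
\item[(A)] If $\mu$ and $\nu$ are $\G$-measurable r.p.m.'s on $S$, for some $\sigma$-field $\G$, there are a $\G\otimes\B$-measurable function $z\ge0$ and a set $N\in\G\otimes\B$ such that $\nu(N)=0$ and $1_{N^c}\mu=z\nu$. We call $N$ the \emph{singular set} of $\mu$ with respect to $\nu$. (Apply \cite[V.58]{DM} to the densities with respect to $\mu+\nu$.)

\item[(B)] If $(\F_m)$ is a filtration and $R,Q$ are probability measures on $\sigma(\bigcup_m\F_m)$, then $d(R|_{\F_m})/d(Q|_{\F_m})\to dR/dQ$, $Q$-a.s.; see \cite{N}.

\item[(C)] If the $V_n$ are uniformly bounded, $V_n\to V$ a.s., and $V$ is $\G_\infty$-measurable, then $E(V_n\mid\G_n)\to V$ a.s.; see \cite[Theorem 2]{BD}.

\item[(D)] Let $(\F_n)$ be a filtration and $W_n\ge0$. Then $\sum_nW_n<\infty$ a.s.\ on the event $\{\sum_nE(W_n\mid\F_n)<\infty\}$, as is seen by stopping the second series before it exceeds a constant. The two series converge on the same event, a.s., if $W_n\le1$ and $W_n$ is $\F_{n+1}$-measurable. A square integrable martingale converges a.s.\ on the event where the conditional variances of its increments are summable; see \cite[Chapter VII]{N}.
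\end{itemize}

\subsection{Results}

For the moment, let $\alpha$ be \emph{any} $\G_\infty$-measurable r.p.m. Define
\[
\beta_n=E(\alpha\mid\G_n),\qquad \F_n=\G_n\otimes\B,\qquad Q(d\omega,dx)=P(d\omega)\,\alpha(\omega)(dx).
\]
Random variables on $\Omega$ are also regarded as defined on $\Omega\times S$, and $Y(\omega,x)=x$. Under $Q$, the sequence $X$ keeps its law and $Y$ has conditional distribution $\alpha$ given $\G_\infty$. Let $\kappa_n$ be a regular version of $Q(X_{n+1}\in\cdot\mid\F_n)$, and put
\[
h_n=H^2(\kappa_n,\alpha_n),\qquad T=\sum_{n\ge0}h_n,\qquad D=\{T=\infty\}.
\]
Thus, $h_n$ measures how much the prediction of $X_{n+1}$ changes when $Y$ is revealed. Everything rests on the following zero--one law.

\begin{lem}\label{key}
$Q$-almost surely, $d\beta_n/d\alpha=0$ for all $n$ on $D$, while $d\beta_n/d\alpha\to1$ on $D^c$. Moreover:
\begin{itemize}
\item[(i)] $\|\beta_n-\alpha\|\to\alpha(D)$ a.s.;
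\item[(ii)] with probability 1, $(1_{D^c}\alpha)(B)\le\liminf_n\beta_n(B)$ for all $B\in\B$;
\item[(iii)] $1_D\alpha\perp\nu$ a.s., whenever the r.p.m.\ $\nu$ is $\G_n$-measurable for some $n<\infty$;
\item[(iv)] $E_Q(h_n\mid\G_n)=E\{H^2(\beta_n,\beta_{n+1})\mid\G_n\}$ a.s.
\end{itemize}
\end{lem}

\begin{proof}
Let $\beta_\infty=\alpha$ and $R_m(d\omega,dx)=P(d\omega)\beta_m(\omega)(dx)$. Then $R_m=Q$ on $\F_m$. For $n$ finite and $n\le m\le\infty$, use (A) to choose an $\F_m$-measurable density $z_{n,m}=d\beta_n/d\beta_m$ and a singular set $N_{n,m}\in\F_m$. We have $Q(N_{n,m})=R_m(N_{n,m})=0$, and $1_{N_{n,m}^c}R_n=z_{n,m}Q$ on $\F_m$. Hence
\[
z_{n,m}=\frac{d(R_n|_{\F_m})}{d(Q|_{\F_m})}\qquad Q\text{-a.s.}
\]

Put $\xi_m=z_{m-1,m}$ and let $n<m<\infty$. Outside the $Q$-null set $N_{n,m-1}\cup N_{m-1,m}\in\F_m$,
\[
\beta_n=z_{n,m-1}\,\beta_{m-1}=z_{n,m-1}\,\xi_m\,\beta_m.
\]
By uniqueness of the Lebesgue decomposition, $z_{n,m}=z_{n,m-1}\xi_m$, $Q$-a.s. Since $z_{n,n}=1$, $Q$-a.s., fact (B) gives
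\begin{equation}\label{prod}
z_{n,\infty}=\prod_{m>n}\xi_m\qquad Q\text{-a.s.}
\end{equation}

The measures $R_{m-1}$ and $Q$ agree on $\F_{m-1}$, and $\F_m$ is generated by $\F_{m-1}$ and $X_m$. The conditional law of $X_m$ given $\F_{m-1}$ is $\alpha_{m-1}$ under $R_{m-1}$ and $\kappa_{m-1}$ under $Q$. Therefore $\xi_m=(d\alpha_{m-1}/d\kappa_{m-1})(X_m)$, $Q$-a.s. Writing $\eta_m=\sqrt{\xi_m}$, we obtain from \eqref{dist}
\begin{equation}\label{mom}
E_Q(\eta_m^2\mid\F_{m-1})\le1,\qquad E_Q(\eta_m\mid\F_{m-1})=1-h_{m-1}.
\end{equation}

Fix $n$ and define $M_m=\prod_{j=n+1}^m\eta_j/(1-h_{j-1})$. A factor is read as 1 when $h_{j-1}=1$, in which case $\eta_j=0$ a.s. By \eqref{mom}, $(M_m)$ is a nonnegative $Q$-martingale, so it is a.s.\ bounded. Thus
\[
\prod_{j=n+1}^m\eta_j=M_m\prod_{j=n+1}^m(1-h_{j-1})\longrightarrow0\qquad Q\text{-a.s.\ on }D,
\]
that is, $z_{n,\infty}=0$ on $D$.

Next, \eqref{mom} yields $E_Q\{(\eta_m-1)^2\mid\F_{m-1}\}\le2h_{m-1}$. In particular, the martingale differences $\eta_m-1+h_{m-1}$ have conditional variances at most $2h_{m-1}$. By (D), both $\sum_m(\eta_m-1)^2$ and $\sum_m(\eta_m-1)$ converge $Q$-a.s.\ on $D^c$. Hence $\eta_m\to1$ and $\sum_{m>n}\log\eta_m\to0$ as $n\to\infty$. By \eqref{prod}, $z_{n,\infty}\to1$ on $D^c$. This proves the first assertion.

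For almost all $\omega$, that assertion holds for $\alpha(\omega)$-almost all $x$. So (i) follows from \eqref{dist} and bounded convergence, and (ii) follows from $\int_Bz_{n,\infty}\,d\alpha\le\beta_n(B)$ and Fatou's lemma.

As to (iii), $z_{n,\infty}=0$ on $D$ means that $1_D\alpha\perp\beta_n$. Let $N\in\F_n$ be the singular set of $\nu$ with respect to $\beta_n$. Since $Q(N)=R_n(N)=0$, we have $\alpha(N)=0$ a.s., whence $1_N\nu\perp\alpha$. Since $1_{N^c}\nu\ll\beta_n$, this remaining part of $\nu$ is singular to $1_D\alpha$ as well.

Finally, by \eqref{mom},
\[
1-E_Q(h_n\mid\G_n)=E_Q(\eta_{n+1}\mid\G_n)=E\Bigl\{\int\sqrt{z_{n,n+1}}\,d\beta_{n+1}\Bigm|\G_n\Bigr\},
\]
which is (iv).
\end{proof}

We can now solve the first problem. Denote by $\alpha^\perp$ the singular part of $\alpha$ with respect to $\alpha^*$.

\begin{thm}\label{main}
For every sequence $X$, there is a $\G_\infty$-measurable r.p.m.\ $\alpha$ such that, almost surely:
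\begin{itemize}
\item[(a)] if $d_n\to0$, then $\alpha_n\to\alpha$ weakly and $\|\alpha_n-\alpha\|\to\alpha^\perp(S)$;
\item[(b)] if $d_n\not\to0$, then $\alpha_n$ does not converge in total variation.
\end{itemize}
In particular, \eqref{event} holds up to a null set.
\end{thm}

\begin{proof}
We first construct $\alpha$ in such a way that
\begin{equation}\label{close}
\|\beta_n-\alpha_n\|\le d_n\qquad\text{a.s.\ for all }n.
\end{equation}
Being Borel isomorphic to a compact metric space, $S$ carries a compact metrizable topology $\tau$ whose Borel $\sigma$-field is $\B$. Along a subsequence, the laws of $(X,X_k)$ on $S^\infty\times S$ converge weakly for the product topology induced by $\tau$. The limit has first marginal $\Law(X)$. Disintegrate it as $\Law(X)(dy)\,a(y)(dx)$, and let $\alpha=a(X)$.

Let $f:S\to[0,1]$ and $g:S^n\to\mathbb R$ be $\tau$-continuous, and put $G=g(X_1,\ldots,X_n)$. For $k>n$,
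\[
\bigl|E\bigl[G\,\{f(X_k)-\alpha_n(f)\}\bigr]\bigr|\le E(|G|\,d_n),
\]
where $\mu(f)=\int f\,d\mu$. Passing to the limit along the subsequence,
\[
\bigl|E\bigl[G\,\{\beta_n(f)-\alpha_n(f)\}\bigr]\bigr|\le E(|G|\,d_n).
\]
By approximation in $L_1$, this holds for every bounded $\G_n$-measurable $G$. Hence $|\beta_n(f)-\alpha_n(f)|\le d_n$ a.s. Letting $f$ range over a countable uniformly dense family gives \eqref{close}.

Return to the original topology of $S$. Martingale convergence, applied to a countable convergence determining class, shows that $\beta_n\to\alpha$ weakly a.s. By \eqref{close} and Lemma \ref{key}(i), a.s.\ on $\{d_n\to0\}$, we get $\alpha_n\to\alpha$ weakly and $\|\alpha_n-\alpha\|\to\alpha(D)$. To prove (a), it remains to check that
\begin{equation}\label{ident}
\alpha^\perp=1_D\alpha\qquad\text{a.s.\ on }\{d_n\to0\}.
\end{equation}
By Lemma \ref{key}(iii), $1_D\alpha$ is singular to each $\alpha_n$, and thus to $\alpha^*$. On the other hand, if $\alpha^*(B)=0$, then $\beta_n(B)\le d_n\to0$, so that $(1_{D^c}\alpha)(B)=0$ by Lemma \ref{key}(ii). This proves \eqref{ident}.

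For (b), let $V_n=\sup_{j,k\ge n}\|\alpha_j-\alpha_k\|$ and $V=\lim_nV_n$. Since $P(X_k\in\cdot\mid\G_n)=E(\alpha_{k-1}\mid\G_n)$ for $k>n$, fact (C) yields
\[
d_n\le E(V_n\mid\G_n)\longrightarrow V\qquad\text{a.s.}
\]
And $V=0$ wherever $\alpha_n$ converges in total variation.
\end{proof}

We add three comments on Theorem \ref{main}.

First, it contains pathwise versions of Theorems 1 and 2 of \cite{BPR13}. Apply Lemma \ref{key}(iii) to a probability measure equivalent to $\lambda$. By \eqref{ident}, $\alpha^\perp\perp\lambda$ a.s.\ on $\{d_n\to0\}$. Hence, a.s.\ on this event, $\alpha\ll\lambda$ if and only if $\|\alpha_n-\alpha\|\to0$ and the $\lambda$-singular mass of $\alpha_n$ tends to 0. If only the continuous part of $\alpha$ is dominated by $\lambda$, then $\alpha^\perp$ is discrete. In that case, $\|\alpha_n-\alpha\|\to0$ if and only if each atom of $\alpha$ is an atom of some $\alpha_n$.

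Second, the theorem covers the sequences of \cite{BC}, where an analogue of \eqref{close} is obtained for summable constants. In fact, with $\varepsilon_n$ as in \eqref{eps},
\[
d_n\to0\qquad\text{a.s.\ on }\Bigl\{\sum_n\varepsilon_n<\infty\Bigr\}.
\]
To see this, fix $\delta>0$ and $n$, and let $\sigma=\inf\{j\ge n:\varepsilon_n+\cdots+\varepsilon_j>\delta\}$. For $k\ge n$ and $B\in\B$,
\[
\bigl|E\{\alpha_{k\wedge\sigma}(B)\mid\G_n\}-\alpha_n(B)\bigr|\le E\Bigl(\sum_{j\ge n}\varepsilon_j1_{\{\sigma>j\}}\Bigm|\G_n\Bigr)\le\delta.
\]
Since $\alpha_{k\wedge\sigma}=\alpha_k$ on $\{\sigma=\infty\}$, it follows that $d_n\le\delta+P(\sum_{j\ge n}\varepsilon_j>\delta\mid\G_n)$ a.s. By (C), the last term tends to 0 a.s.\ on $\{\sum_j\varepsilon_j<\infty\}$.

Third, neither condition in \eqref{event} can be omitted. If the $X_n$ are independent with densities $1+\sin(2\pi nx)$ on $[0,1]$, the weak limit is uniform and is dominated by $\alpha^*$, but there is no total variation convergence. In Example 5 of \cite{BPR13}, $d_n=0$ while $\alpha\perp\alpha^*$.

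We pass to the second problem. Suppose $\alpha_n\to\alpha$ weakly a.s., with $\alpha$ taken $\G_\infty$-measurable. For bounded continuous $f$ and bounded $\G_n$-measurable $G$,
\[
E\{Gf(X_k)\}=E\{G\,\alpha_{k-1}(f)\}\longrightarrow E_Q\{Gf(Y)\}.
\]
Thus, $\Law(X_1,\ldots,X_n,Y)$ is the weak limit of $\Law(X_1,\ldots,X_n,X_k)$ as $k\to\infty$. Consequently, $\beta_n$, $h_n$ and the law of $T$ can be computed from the finite dimensional distributions of $X$, without knowing $\alpha$.

\begin{thm}\label{series}
\textup{(a)} For any $X$, the sequence $\alpha_n$ converges in total variation a.s.\ if and only if $d_n\to0$ a.s.\ and $Q(T<\infty)=1$. If $d_n\to0$ a.s., then
\[
\lim_n\|\alpha_n-\alpha\|=\alpha(D)=Q(T=\infty\mid\G_\infty)\qquad\text{a.s.}
\]

\textup{(b)} Suppose $\alpha_n\to\alpha$ weakly a.s. Then $\alpha\ll\lambda$ a.s.\ if and only if $\beta_n\ll\lambda$ a.s.\ for all $n$ and $Q(T<\infty)=1$. If $\beta_n\ll\lambda$ a.s.\ for all $n$, the $\lambda$-singular part of $\alpha$ is $1_D\alpha$ a.s.
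\end{thm}

\begin{proof}
Part (a) follows from Theorem \ref{main}, \eqref{ident} and $E\{\alpha(D)\}=Q(T=\infty)$. Note that $d_n\to0$ a.s.\ ensures that the weak limit $\alpha$ exists, so that $T$ is defined.

In (b), we may assume that $\lambda$ is a probability measure. By Lemma \ref{key}(iii), $1_D\alpha\perp\lambda$ a.s. If $\beta_n\ll\lambda$ a.s.\ for all $n$, Lemma \ref{key}(ii) gives $1_{D^c}\alpha\ll\lambda$ a.s. This proves the last assertion and the ``if'' part. Conversely, suppose $\alpha\ll\lambda$ a.s. Then $\alpha(D)=0$ a.s. If $N\in\F_n$ is the singular set of $\beta_n$ with respect to $\lambda$, then $\alpha(N)=0$ a.s., and
\[
E\{\beta_n(N)\}=Q(N)=E\{\alpha(N)\}=0.
\]
Hence $\beta_n\ll\lambda$ a.s.
\end{proof}

For c.i.d.\ sequences, the auxiliary point $Y$ can be replaced by an observation. Indeed, $\beta_n=\alpha_n$ a.s., so that
\begin{equation}\label{swap}
(X_1,\ldots,X_m,Y)\sim(X_1,\ldots,X_m,X_{m+1})\qquad\text{for all }m.
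\end{equation}
Writing $h_n(x)$ for $h_n(\cdot,x)$, and taking $m=n+1$, we find
\[
h_n(x)=H^2\bigl(P(X_{n+1}\in\cdot\mid\G_n,\,X_{n+2}=x),\ \alpha_n\bigr).
\]
The random variable
\[
T_m=\sum_{n<m}h_n(X_{m+1})
\]
is therefore a function of $(X_1,\ldots,X_{m+1})$, determined by the law of this vector.

\begin{thm}\label{cid}
Let $X$ be c.i.d.
\begin{itemize}
\item[(a)] The a.s.\ limit of $\|\alpha_n-\alpha\|$ has mean $\lim_{c\to\infty}\lim_mP(T_m>c)$. Hence $\|\alpha_n-\alpha\|\to0$ a.s.\ if and only if $(T_m)$ is tight. Also, $\alpha\ll\lambda$ a.s.\ if and only if $(T_m)$ is tight and $\Law(X_1,\ldots,X_n)\ll\lambda^n$ for all $n$.
\item[(b)] $\|\alpha_n-\alpha\|\to0$ a.s.\ on the event $\{\sum_nH^2(\alpha_n,\alpha_{n+1})<\infty\}$.
\item[(c)] If $X$ is exchangeable, then \eqref{loo} holds. In particular, $\|\alpha_n-\alpha\|\to0$ a.s.\ if and only if $\sum_nH^2(\alpha_n,\alpha_n')<\infty$ a.s.
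\end{itemize}
\end{thm}

\begin{proof}
(a) By \eqref{swap}, $T_m$ has the law of $\sum_{n<m}h_n$ under $Q$. Thus $P(T_m>c)$ increases to $Q(T>c)$. Now apply Theorem \ref{series}, recalling that $\Law(X_1,\ldots,X_n)\ll\lambda^n$ for all $n$ means $\alpha_n\ll\lambda$ a.s.\ for all $n$.

(b) Call $A$ the event in question. By (D) and Lemma \ref{key}(iv), $\sum_nE_Q(h_n\mid\G_n)<\infty$ a.s.\ on $A$. By (D) again, $T<\infty$, $Q$-a.s.\ on $A\times S$. So $\alpha(D)=0$ a.s.\ on $A$.

(c) Under $Q$ and conditionally on $\alpha$, the variables $Y,X_1,X_2,\ldots$ are i.i.d.\ with law $\alpha$. Therefore
\[
(\alpha,Y,X_1,X_2,\ldots)\sim(\alpha,X_1,X_2,X_3,\ldots).
\]
Under this correspondence, $\kappa_n$ becomes $\alpha_{n+1}$ and $\alpha_n$ becomes $\alpha_{n+1}'$. Letting $T'=\sum_{n\ge1}H^2(\alpha_n,\alpha_n')$ and $s=\lim_n\|\alpha_n-\alpha\|$, we obtain $(\alpha,T)\sim(\alpha,T')$ and
\[
P(T'=\infty\mid\alpha)=Q(T=\infty\mid\alpha)=E(s\mid\alpha)\qquad\text{a.s.}
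\]
Each $\alpha_n$ can be chosen symmetric in $X_1,\ldots,X_n$, and $\alpha$ is the a.s.\ limit of the empirical measures. Hence $s$ agrees a.s.\ with a function of $X$ which is invariant under finite permutations. By the Hewitt--Savage law, applied conditionally on $\alpha$, we have $s=E(s\mid\alpha)$ a.s.
\end{proof}

In the exchangeable case, the same conditions decide posterior consistency in total variation. If $\pi_n=P(\alpha\in\cdot\mid\G_n)$, convexity and the triangle inequality give
\[
\|\alpha_n-\alpha\|\le\int\|\nu-\alpha\|\,\pi_n(d\nu)\le\|\alpha_n-\alpha\|+E\bigl(\|\alpha_n-\alpha\|\bigm|\G_n\bigr).
\]
By (C), the right-hand side tends to $2\alpha^\perp(S)$ a.s. So, a.s., $\pi_n$ concentrates on total variation neighborhoods of $\alpha$ exactly when $\alpha\ll\alpha^*$. For dominated models, such consistency is proved in \cite{LPW}.

We next turn to copula recursions. Let $S=\mathbb R^p$, let $\lambda$ be Lebesgue measure, and let $I=[0,1]^p$. Fix $\alpha_0\ll\lambda$, constants $r_n\in[0,1]$, and Borel functions $k_n:I\times I\to[0,\infty)$ which integrate to 1 in each argument when the other is held fixed. Define the law of $X$ by
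\begin{equation}\label{rec}
\alpha_{n+1}(dx)=\bigl\{1-r_n+r_n\,k_n\bigl(U_n(x),U_n(X_{n+1})\bigr)\bigr\}\,\alpha_n(dx).
\end{equation}
Here $U_n:\Omega\times S\to I$ is $\F_n$-measurable and maps $\alpha_n$ to the uniform law on $I$. For $p=1$, we take $U_n$ to be the distribution function of $\alpha_n$, as in \cite{HMW}. For $p>1$, one may use the vector of successive conditional distribution functions, as in \cite{FHW}. Since $E(\alpha_{n+1}\mid\G_n)=\alpha_n$, the sequence $X$ is c.i.d. Put
\[
\psi_n(u)=\int_I\min\bigl\{r_n^2\,(k_n(u,v)-1)^2,\ r_n\,|k_n(u,v)-1|\bigr\}\,dv,\qquad a_n=\int_I\psi_n(u)\,du.
\]

\begin{thm}\label{copula}
Under \eqref{rec}, we have $\alpha\ll\lambda$ and $\|\alpha_n-\alpha\|\to0$ a.s.\ in each of the following cases:
\begin{itemize}
\item[(a)] $\sum_na_n<\infty$;
\item[(b)] $p=1$, $\sum_nr_n^2<\infty$, and $\sup_n\sup_{\delta\le u\le1-\delta}\int_0^1k_n(u,v)^2\,dv<\infty$ for each $\delta\in(0,1/2)$.
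\end{itemize}
We have $\alpha\perp\lambda$ and $\|\alpha_n-\alpha\|=1$ for all $n$, a.s., in each of the following cases:
\begin{itemize}
\item[(c)] $\sum_nr_n^2=\infty$ and $k_n=k$ for all $n$, where $\int_I|k(u,v)-1|\,dv>0$ for almost all $u$;
\item[(d)] $p=1$, $\sum_na_n=\infty$, and each $k_n(u,v)$ depends only on $u-v$ modulo 1.
\end{itemize}
In particular, let $k_n(u,v)=\prod_{i=1}^pc_\rho(u_i,v_i)$, where $c_\rho$ is the Gaussian copula density and $0<|\rho|<1$. Then $\alpha\ll\lambda$ a.s.\ if $\sum_nr_n^2<\infty$, and $\alpha\perp\lambda$ a.s.\ otherwise.
\end{thm}

\begin{proof}
Let $c_n=1-r_n+r_nk_n$ and $W_n=U_n(Y)$. Given $\G_n$, the pair $(Y,X_{n+1})$ has density $c_n(U_n(x),U_n(y))$ with respect to $\alpha_n(dx)\alpha_n(dy)$. Hence $W_n$ is uniform on $I$ under $Q$, and $\kappa_n(dy)=c_n(W_n,U_n(y))\,\alpha_n(dy)$. It follows that
\[
h_n=\frac12\int_I\Bigl(\sqrt{c_n(W_n,v)}-1\Bigr)^2dv.
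\]
For $t\ge-1$, the quantity $(\sqrt{1+t}-1)^2=t^2/(1+\sqrt{1+t})^2$ lies between $\frac16\min(t^2,|t|)$ and $\min(t^2,|t|)$. Therefore
\begin{equation}\label{comp}
\psi_n(W_n)/12\le h_n\le\psi_n(W_n)/2.
\end{equation}
By Theorem \ref{series} and Lemma \ref{key}(iii), it suffices to prove that $Q(T<\infty)=1$ in cases (a) and (b), and $Q(T<\infty)=0$ in cases (c) and (d).

In case (a), \eqref{comp} gives $E_Q(T)\le\sum_na_n/2<\infty$. In case (d), $\psi_n$ is identically equal to $a_n$, so that $T=\infty$.

In case (b), let $K_n(u,v)=\int_0^uk_n(t,v)\,dt\in[0,1]$ and $Z_n=U_n(X_{n+1})$. Integrating \eqref{rec} over $(-\infty,Y]$,
\[
W_{n+1}-W_n=r_n\{K_n(W_n,Z_n)-W_n\}.
\]
Given $\F_n$, the variable $Z_n$ has density $1-r_n+r_nk_n(W_n,\cdot)$. Since $\int_0^1K_n(u,v)\,dv=u$, we obtain
\[
|W_{n+1}-W_n|\le r_n,\qquad|E_Q(W_{n+1}-W_n\mid\F_n)|\le r_n^2.
\]
Thus $W_n$ is the sum of an $L_2$-bounded martingale and the partial sums of an absolutely convergent series, and it converges $Q$-a.s. Its limit is uniform on $[0,1]$, as is each $W_n$. So, $Q$-a.s., the whole sequence $(W_n)$ stays in a compact subset of $(0,1)$. Since $\psi_n(u)\le r_n^2\int_0^1k_n(u,v)^2\,dv$, we conclude that $T<\infty$.

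In case (c), $\psi_n\ge r_n^2\psi$, where
\[
\psi(u)=\int_I\min\{(k(u,v)-1)^2,\,|k(u,v)-1|\}\,dv>0\qquad\text{for almost all }u.
\]
Suppose $q=Q(T\le b)>0$ for some $b<\infty$. Choose $\delta>0$ such that $\{\psi\le\delta\}$ has Lebesgue measure at most $q/2$. Then $Q(T\le b,\,\psi(W_n)>\delta)\ge q/2$ for all $n$, and \eqref{comp} leads to the contradiction
\[
b\ge E_Q\bigl(T\,1_{\{T\le b\}}\bigr)\ge\frac{\delta q}{24}\sum_nr_n^2=\infty.
\]

Finally, $\int_0^1\int_0^1c_\rho(u,v)^2\,du\,dv=(1-\rho^2)^{-1}$. In the Gaussian case, therefore, $a_n\le r_n^2(1-\rho^2)^{-p}$, and (a) applies if $\sum_nr_n^2<\infty$. If $\Phi$ is the standard normal distribution function, $c_\rho(u,\cdot)$ is the density of the image under $\Phi$ of $\mathcal N(\rho\Phi^{-1}(u),1-\rho^2)$. This is not the uniform density, so (c) applies if $\sum_nr_n^2=\infty$.
\end{proof}

Since $a_n\le2r_n$ and $a_n\le r_n^2\iint k_n^2$, case (a) includes both sufficient conditions of \cite{GLPR} mentioned in Section \ref{mot}. If $k_n=k$ and $r_n$ is of exact order $1/n$, then $\sum_na_n<\infty$ amounts to $\iint k\log k<\infty$. This is because $\sum_{n\ge1}\min(t^2/n^2,t/n)$ is of order $t\log t$ for large $t$. By (d), this integrability condition cannot be weakened.

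Case (d) also shows that summability cannot be relaxed in Theorem \ref{cid}(b). Given $b_n\in[0,1)$ with $\sum_nb_n=\infty$, take $r_n=1$ and let $k_n(u,v)$ be the uniform density on $[0,(1-b_n)^2]$, evaluated at $u-v$ modulo 1. Then $H^2(\alpha_n,\alpha_{n+1})=h_n=b_n$, and $\alpha$ is singular.

The converse of Theorem \ref{cid}(b) is false, even under exchangeability. Our last example shows this. It also shows that $\alpha^*$ cannot be replaced in \eqref{event} by a nonrandom measure, or by a single $\alpha_n$.

\begin{ex}\label{poly}
Let $S$ be the disjoint union of the spaces $S_j=[0,1]\times\mathbb R^{2^j}$, $j\ge1$. For $1\le k\le2^j$, let $q_{j,k}$ be a random polynomial of degree $k-1$ with i.i.d.\ standard normal coefficients. Let $t_n$ be uniform on $[0,1]$, let $P(J_n=j)=2^{-j}$, and take all these objects independent. On $\{J_n=j\}$, define
\[
X_n=\bigl(t_n,\,q_{j,1}(t_n),\ldots,q_{j,2^j}(t_n)\bigr)\in S_j.
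\]
The $X_n$ are i.i.d.\ given the polynomials. Hence $X$ is exchangeable, and $\alpha$ is the conditional law of $X_1$ given the polynomials. Both $\alpha$ and $\alpha_n$ give mass $2^{-j}$ to $S_j$.

The measure $\alpha$ has no atoms, and $\alpha\perp\lambda$ a.s.\ for each nonrandom $\lambda$. In fact, the restriction of $\alpha$ to $S_j$ is carried by $\{(t,y):y_1=q_{j,1}\}$, where the constant $q_{j,1}$ is normally distributed. But $\lambda$ charges at most countably many of the disjoint sets $\{(t,y)\in S_j:y_1=a\}$, $a\in\mathbb R$. Thus, Theorems 1 and 2 of \cite{BPR13} give no information on $\|\alpha_n-\alpha\|$.

Let $N_j(n)$ be the number of $i\le n$ with $J_i=j$. If $k\le N_j(n)$, then $q_{j,k}$ is determined at time $n$ by interpolation. If $k>N_j(n)$, the value of $q_{j,k}$ at a new point has a nondegenerate normal law given $\G_n$. So the set $\{(t,y)\in S_j:y_k=q_{j,k}(t)\}$ has $\alpha_n$-mass $2^{-j}$ in the first case and 0 in the second.

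Consequently, on $S_j$, we have $\alpha_n=\alpha$ if $N_j(n)\ge2^j$, and $\alpha_n\perp\alpha$ otherwise. No $\alpha_n$ dominates $\alpha$, and yet
\[
\|\alpha_n-\alpha\|=\sum_j2^{-j}\,1_{\{N_j(n)<2^j\}}\longrightarrow0\qquad\text{a.s.}
\]
On the other hand, if $J_{n+1}=j$ and $N_j(n)<2^j$, then $\alpha_n$ and $\alpha_{n+1}$ are mutually singular on $S_j$ and agree elsewhere. This happens for exactly $2^j$ values of $n$, so that
\[
\sum_nH^2(\alpha_n,\alpha_{n+1})=\sum_j2^j\,2^{-j}=\infty\qquad\text{a.s.}
\]
\end{ex}

\end{document}
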